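\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,upgreek}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intro_theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diver}{div}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\var}[1]{\|\updelta #1\|}

\title{Integral Decompositions of Varifolds by Exhaustion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chou's theorem that an integral varifold of locally bounded first variation is a countable sum of integrally indecomposable varifolds, with no cancellation in the first variation. The proof covers all the classes of rectifiable varifolds considered by Chou. It consists of two applications of an elementary exhaustion lemma and an application of the monotonicity inequality at a single point.
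\end{abstract}

\section*{Introduction}

\textbf{General hypothesis.}
Throughout the paper, $m$ and $n$ are positive integers with $m \leq n$, and $U$ is an open subset of $\mathbf{R}^n$.

\medskip\noindent
\textbf{Motivation.}
Menne showed in \cite[6.12]{Men16} that a rectifiable varifold of locally bounded first variation can be cut, along sets without distributional boundary, into indecomposable parts. Chou proved the corresponding theorem for a notion of decomposition in which sheets lying on top of each other may also be separated, see \cite[4.11]{Cho23}. That proof starts from an increasing sequence of Borel sets on which a uniform lower mass bound holds. It splits the varifold maximally with respect to each of these sets in turn, which produces a tree. The components are the nonzero limits along its branches, their multiplicities come from infinite products, and most of the work lies in showing that these limits add up to the given varifold. Goldman and Merlet suggest in \cite[Section 1, (h)]{GM22} that their abstract decomposition lemma could give another proof, but they do not expect it to be simpler and do not carry it out.

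\medskip\noindent
\textbf{Description of results.}
We prove Chou's theorem without the Borel sets, the maximal splittings, and the tree. A class of rectifiable varifolds is \emph{appropriate} if it is closed under addition and under strong limits, and its members have density at least $1$ almost everywhere; the integral varifolds form such a class.

\begin{intro_theorem}[see Theorem \ref{thm:main}]
Suppose $P \subset \mathbf{RV}_m(U)$ is appropriate, $V \in P$, and $\var{V}$ is a Radon measure. Then, there are a countable family $H$ of nonzero members of $P$, each indecomposable with respect to $P$, and positive integers $\xi(W)$ for $W \in H$, such that
\[
V = \sum_{W \in H} \xi(W) W, \qquad \var{V} = \sum_{W \in H} \xi(W) \var{W}.
\]
\end{intro_theorem}

We remove indecomposable pieces from $V$ greedily, without knowing in advance that there are any. The remainder has no nonzero indecomposable piece, so each of its nonzero pieces can be split again and again. A second greedy removal then writes the remainder as a sum of arbitrarily small pieces. If the remainder were nonzero, we would find one point at which arbitrarily small pieces have density at least $1$, and the monotonicity inequality forbids this.

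The ingredients are not new. The two exhaustions follow the classical treatment of the atoms of a measure, see \cite[IV.9.7]{DS58} and \cite[215A]{Fre01}. For integral currents, greedy removal was suggested by Federer in \cite[4.2.25]{Fed69} and carried out by Bonicatto, Del Nin, and Pasqualetto in \cite{BDP22}. Goldman and Merlet \cite{GM22} replace compactness by the convergence of monotone sequences, and dispose of a remainder by cutting it into small pieces and applying an isoperimetric inequality. That monotonicity is what prevents a varifold from crumbling is the observation behind \cite[6.12]{Men16} and \cite[4.9, 4.11]{Cho23}. Our contribution is an arrangement in which no indecomposable piece has to be constructed and the lower mass bound need not be uniform in the point. No result of these papers is used in the proof.

\medskip\noindent
\textbf{Organization of this paper.}
Section \ref{sec:notation} fixes the notation and lists the standard facts we use. Section \ref{sec:topology} treats the strong topology. Section \ref{sec:indecomposability} contains the definitions and the elementary properties of pieces. The theorem is proved in Section \ref{sec:decomposition}.

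\section{Notation}
\label{sec:notation}

\paragraph{Symbols and terminology.}
We follow \cite{Fed69} and \cite{All72}. Thus $\mathscr{P}$ is the set of positive integers, $\mathbf{B}(a,r)$ is a closed ball, $\boldsymbol{\alpha}(m)$ is the volume of the unit ball of $\mathbf{R}^m$, and $\mathscr{K}(X)$ consists of the compactly supported continuous real functions on $X$. Sums of measures and inequalities between measures are understood on Borel sets. For a Radon measure $\mu$ on $U$, the upper density
\[
\mathbf{\Theta}^{*m}(\mu,a) = \limsup_{t \to 0+} \frac{\mu \, \mathbf{B}(a,t)}{\boldsymbol{\alpha}(m) t^m}
\]
is a Borel function of $a$, and we write $\mathbf{\Theta}^m(\mu,a)$ if the limit exists.

The Radon measures on $U \times \mathbf{G}(n,m)$ form the set $\mathbf{V}_m(U)$ of varifolds; $\mathbf{RV}_m(U)$ and $\mathbf{IV}_m(U)$ consist of the rectifiable and the integral ones. The weight $\|V\|$ is the projection of $V$ to $U$. The first variation is given by $\updelta V(g) = \int \diver_S g(x) \ud V(x,S)$ for smooth compactly supported $g : U \to \mathbf{R}^n$, and $\var{V}$ is the largest Borel regular measure satisfying
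\[
\var{V}(G) = \sup \{ \updelta V(g) : \spt g \subset G, \ |g| \leq 1 \} \quad \text{for open $G \subset U$}.
\]

\paragraph{Standard facts.}
We use the following three.
\begin{enumerate}
\item[(A)] For open $G$, the number $\var{V}(G)$ is a supremum of weakly continuous linear functions of $V$. Hence it is weakly lower semicontinuous and countably subadditive in $V$. By outer regularity, an inequality between measures whose larger side is a Radon measure need only be checked on open sets.

\item[(B)] If $\mu$ is a Radon measure on $U$, then $\mathbf{\Theta}^{*m}(\mu,a) < \infty$ for $\mathscr{H}^m$ almost all $a \in U$; see \cite[2.10.19(3)]{Fed69}.

\item[(C)] The rectifiable varifolds are those of the form
\[
V(k) = \int_E k(x,T(x)) \, \theta(x) \ud \mathscr{H}^m x \quad \text{for $k \in \mathscr{K}(U \times \mathbf{G}(n,m))$},
\]
where $E \subset U$ is a countably $m$ rectifiable Borel set with tangent planes $T$, and the multiplicity $\theta \geq 0$ is $\mathscr{H}^m$ summable on $E \cap K$ for compact $K \subset U$. One has $\mathbf{\Theta}^m(\|V\|,\cdot) = \theta$ almost everywhere on $E$, and $V$ is integral if and only if $\theta$ is almost everywhere an integer. Countably many rectifiable varifolds can be written with the same $E$ and $T$. See \cite[3.5]{All72} and \cite[\S\S 11, 15]{Sim83}.
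\end{enumerate}

\section{Topology}
\label{sec:topology}

\begin{definition}
The \emph{strong topology} on $\mathbf{V}_m(U)$ is the metrizable topology induced by the seminorms
\[
|\mu|_K = \sup \{ \mu(k) : k \in \mathscr{K}(U \times \mathbf{G}(n,m)), \ \spt k \subset K \times \mathbf{G}(n,m), \ |k| \leq 1 \}
\]
corresponding to compact $K \subset U$. (This is the topology of \cite[2.1, 2.3]{Cho23}.)
\end{definition}

\begin{remark}
\label{rem:series}
If all partial sums of a series $\sum_j W_j$ of varifolds are bounded above by a varifold $V$, then the series converges strongly. Indeed, $\sum_j \|W_j\|(K) \leq \|V\|(K) < \infty$ for compact $K \subset U$.
\end{remark}

\begin{remark}
\label{rem:mass}
Given $V \in \mathbf{V}_m(U)$, a partition of unity provides a continuous function $w > 0$ on $U$ with $\int w \ud \|V\| < \infty$. We call
\[
M(W) = \int w \ud \|W\| \quad \text{for $W \in \mathbf{V}_m(U)$}
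\]
a \emph{weighted mass for $V$}. It is additive, it is finite for $W \leq V$, and it vanishes only for $W = 0$. Moreover, $M(W_i) \to 0$ implies $\|W_i\|(K) \to 0$ for compact $K \subset U$.
\end{remark}

The next lemma serves only to show that the theorem applies to integral varifolds (compare \cite[4.3]{Cho23}).

\begin{lemma}
\label{lem:closed}
The set $\mathbf{IV}_m(U)$ is strongly closed in $\mathbf{V}_m(U)$.
\end{lemma}
\begin{proof}
Suppose integral varifolds $V_j$ converge strongly to $V$. Write them as in (C), with common $E$ and $T$ and with multiplicities $\theta_j$. If $G$ is open with compact closure $K \subset U$, then testing with functions of $x$ alone gives
\[
\int_{E \cap G} |\theta_i - \theta_j| \ud \mathscr{H}^m \leq |V_i - V_j|_K .
\]
Hence $\theta_j$ converges locally in $\mathbf{L}_1$ to some $\theta$, which is almost everywhere a nonnegative integer. Passing to the limit in (C) shows that $V$ is given by $E$, $T$, and $\theta$.
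\end{proof}

\section{Integral indecomposability}
\label{sec:indecomposability}

The following notions are those of \cite[4.1, 4.5--4.7, 4.10]{Cho23}, where a piece of $V$ is said to split $V$.

\begin{definition}
\label{def:appropriate}
A set $P \subset \mathbf{RV}_m(U)$ is \emph{appropriate} if it is closed under addition, it is strongly closed, and every $W \in P$ satisfies $\mathbf{\Theta}^m(\|W\|,x) \geq 1$ for $\|W\|$ almost all $x$.
\end{definition}

\begin{definition}
\label{def:decomposition}
Suppose $P$ is appropriate, $V \in P$, and $\var{V}$ is a Radon measure. All of the following terms are understood \emph{with respect to $P$}.
\begin{enumerate}
\item We call $W$ a \emph{piece} of $V$, and write $W \preceq V$, if $W \in P$, $V - W \in P$, and
\begin{equation}
\label{eq:piece}
\var{W} + \var{(V-W)} = \var{V}.
\end{equation}
\item We call $V$ \emph{indecomposable} if it has no piece different from $0$ and $V$.
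\item A \emph{component} of $V$ is a nonzero indecomposable $W \in P$ satisfying $W \leq V$ and \eqref{eq:piece}.
\item A \emph{decomposition} of $V$ consists of a countable set $H$ of components of $V$ and a function $\xi : H \to \mathscr{P}$ such that
\[
V(k) = \sum_{W \in H} \xi(W) W(k), \qquad \var{V}(f) = \sum_{W \in H} \xi(W) \var{W}(f)
\]
for all $k \in \mathscr{K}(U \times \mathbf{G}(n,m))$ and $f \in \mathscr{K}(U)$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:zero}
By (A), it suffices to verify ``$\leq$'' in \eqref{eq:piece}. Also, $P \cup \{0\}$ is appropriate whenever $P$ is, and adjoining $0$ changes neither the components nor the decompositions of $V$.
\end{remark}

\begin{example}
\label{ex:integral}
By (C) and \ref{lem:closed}, the class $\mathbf{IV}_m(U)$ is appropriate. If $W \leq V$ are both integral, then so is $V - W$, by (C). Therefore indecomposability with respect to $\mathbf{IV}_m(U)$ is the \emph{integral indecomposability} of \cite[3.1]{Cho23}.
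\end{example}

\begin{lemma}
\label{lem:pieces}
Suppose $P$ is appropriate, $0 \in P$, $V \in P$, and $\var{V}$ is a Radon measure. Then, the following statements hold.
\begin{enumerate}
\item \label{it:complement} If $W \preceq V$, then $V - W \preceq V$, $W \leq V$, and $\var{W} \leq \var{V}$.
\item \label{it:transitive} If $X \preceq W$ and $W \preceq V$, then $X \preceq V$.
\item \label{it:limit} If $W_j \preceq V$ for $j \in \mathscr{P}$ and $W_j \to W$ strongly, then $W \preceq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement \eqref{it:complement} is immediate. For \eqref{it:transitive}, note that $V - X = (V-W) + (W-X)$ belongs to $P$ and that
\[
\var{X} + \var{(V-X)} \leq \var{X} + \var{(W-X)} + \var{(V-W)} = \var{V}.
\]
For \eqref{it:limit}, both $W$ and $V - W$ belong to $P$ because $P$ is closed, and lower semicontinuity gives $\var{W}(G) + \var{(V-W)}(G) \leq \var{V}(G)$ for open $G \subset U$.
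\end{proof}

\section{Integral decomposition}
\label{sec:decomposition}

We first exhaust a varifold by pieces taken from an arbitrary family $F$. No closedness is required of $F$.

\begin{lemma}[exhaustion]
\label{lem:exhaustion}
Suppose $P$ is appropriate, $0 \in F \subset P$, $V \in P$, and $\var{V}$ is a Radon measure. Then, $V$ has pieces $W_1, W_2, \ldots \in F$ and a piece $Z$ such that
\[
V = Z + \sum_{j=1}^\infty W_j, \qquad \var{V} = \var{Z} + \sum_{j=1}^\infty \var{W_j},
\]
and no nonzero piece of $Z$ belongs to $F$.
\end{lemma}
\begin{proof}
Let $M$ be a weighted mass for $V$, and let $V_1 = V$. Given $V_j \preceq V$, choose $W_j \in F$ with $W_j \preceq V_j$ and
\begin{equation}
\label{eq:greedy}
2 M(W_j) \geq \sup \{ M(X) : X \in F, \ X \preceq V_j \},
\end{equation}
which is possible since the set contains $0$ and is bounded by $M(V)$. Let $V_{j+1} = V_j - W_j$. By \ref{lem:pieces}\eqref{it:complement}\eqref{it:transitive}, we have $W_j \preceq V$, and $V_i \preceq V_j$ for $i \geq j$. By \ref{rem:series}, the $V_i$ converge strongly to $Z = V - \sum_j W_j$, so $Z \preceq V_j$ for every $j$ by \ref{lem:pieces}\eqref{it:limit}. Consequently,
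\[
\var{Z} + \sum_{i<j} \var{W_i} \leq \var{V_j} + \sum_{i<j} \var{W_i} = \var{V}.
\]
Letting $j \to \infty$ and using (A) for the opposite inequality, we obtain the equation for $\var{V}$.

If $X \in F$ and $X \preceq Z$, then $X \preceq V_j$, and hence $M(X) \leq 2M(W_j)$, for every $j$. Since $\sum_j M(W_j) \leq M(V) < \infty$, it follows that $X = 0$.
\end{proof}

The geometric input is a crude form of the monotonicity inequality of \cite[5.1]{All72}; a sharper constant is given in \cite[4.9]{Cho23}. We include the usual computation (see \cite[\S 17]{Sim83}).

\begin{lemma}[monotonicity]
\label{lem:monotonicity}
Suppose $W \in \mathbf{V}_m(U)$, $\var{W}$ is a Radon measure, $r > 0$, $\mathbf{B}(a,r) \subset U$, $0 \leq c < \infty$, and $\var{W} \, \mathbf{B}(a,t) \leq c t^m$ for $0 < t \leq r$. Then,
\[
2^{-m} \boldsymbol{\alpha}(m) \, \mathbf{\Theta}^{*m}(\|W\|,a) \leq r^{-m} \|W\| \, \mathbf{B}(a,r) + cr.
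\]
\end{lemma}
\begin{proof}
Choose a smooth nonincreasing $\phi : \mathbf{R} \to \mathbf{R}$ with $\phi(s) = 1$ for $s \leq 1/2$ and $\phi(s) = 0$ for $s \geq 1$. For $0 < t \leq r$, abbreviate $\rho = |x-a|/t$ and let
\[
u(t) = \int \phi(\rho) \ud \|W\| \, x, \qquad g_t(x) = \phi(\rho)(x-a).
\]
Since $\phi' \leq 0$, we have $\diver_S g_t(x) \geq m \phi(\rho) + \rho \phi'(\rho)$ for $S \in \mathbf{G}(n,m)$. As $|g_t| \leq t$ and $\spt g_t \subset \mathbf{B}(a,t)$, integration gives
\[
m u(t) - t u'(t) \leq \updelta W(g_t) \leq c t^{m+1}.
\]
Thus $t^{-m} u(t) + ct$ is nondecreasing, whence
\[
t^{-m} \|W\| \, \mathbf{B}(a,t/2) \leq t^{-m} u(t) \leq r^{-m} \|W\| \, \mathbf{B}(a,r) + cr.
\]
Now let $t \to 0+$.
\end{proof}

\begin{theorem}
\label{thm:main}
Suppose $P \subset \mathbf{RV}_m(U)$ is appropriate, $V \in P$, and $\var{V}$ is a Radon measure. Then, $V$ admits a decomposition with respect to $P$.
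\end{theorem}
\begin{proof}
By \ref{rem:zero}, we may assume $0 \in P$. Let $M$ be a weighted mass for $V$. Apply \ref{lem:exhaustion}, with $F$ the family of indecomposable members of $P$, to obtain $W_1, W_2, \ldots$ and $Z$. It suffices to prove $Z = 0$. Indeed, the nonzero $W_j$ are components of $V$, and we take $H$ to be the set of these and $\xi(W)$ to be the number of $j$ with $W_j = W$. This number is finite because $\xi(W) M(W) \leq M(V)$.

We first write $Z$ as a sum of small pieces. Any nonzero piece $X$ of $Z$ is decomposable, so it is the sum of two nonzero pieces, one of which has weighted mass at most $M(X)/2$. That one is again a piece of $Z$. Repeating this, we see that $X$ has nonzero pieces of arbitrarily small weighted mass. For $i \in \mathscr{P}$, apply \ref{lem:exhaustion} to $Z$ and the family $F_i = \{ X \in P : M(X) \leq 1/i \}$. The remainder is a piece of $Z$ having no nonzero piece in $F_i$, so it is zero. Hence
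\[
Z = \sum_{j=1}^\infty X_{i,j}, \quad \text{where $X_{i,j} \preceq Z$ and $M(X_{i,j}) \leq 1/i$}.
\]

Now suppose $Z \neq 0$. By \ref{def:appropriate}, the Borel set
\[
N_i = \{ a \in U : \text{$\mathbf{\Theta}^{*m}(\|X_{i,j}\|,a) < 1$ for all $j \in \mathscr{P}$} \}
\]
is a null set of every $\|X_{i,j}\|$, and therefore of $\|Z\|$. Moreover, $\|Z\|$ vanishes on $\mathscr{H}^m$ null sets by (C). So (B) provides a point $a \in U$ which lies in no $N_i$ and satisfies $\mathbf{\Theta}^{*m}(\var{Z},a) < \infty$. Choose $c < \infty$ and then $r > 0$ such that
\[
\mathbf{B}(a,r) \subset U, \qquad cr < 2^{-m} \boldsymbol{\alpha}(m), \qquad \var{Z} \, \mathbf{B}(a,t) \leq c t^m \quad \text{for $0 < t \leq r$}.
\]
For each $i$, let $X_i$ be one of the $X_{i,j}$ with $\mathbf{\Theta}^{*m}(\|X_i\|,a) \geq 1$. Since $\var{X_i} \leq \var{Z}$, we infer from \ref{lem:monotonicity} that
\[
\|X_i\| \, \mathbf{B}(a,r) \geq r^m \big( 2^{-m} \boldsymbol{\alpha}(m) - cr \big) > 0 \quad \text{for all $i \in \mathscr{P}$}.
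\]
This contradicts $M(X_i) \to 0$, see \ref{rem:mass}. Therefore $Z = 0$.
\end{proof}

\begin{remark}
In view of \ref{ex:integral}, the case $P = \mathbf{IV}_m(U)$ is the decomposition of an integral varifold into integrally indecomposable ones stated in the introduction of \cite{Cho23}.
\end{remark}

\begin{remark}
The closedness of $P$ enters only through \ref{lem:pieces}\eqref{it:limit}, which is applied to decreasing sequences of pieces, whose complements increase. Hence \ref{thm:main} remains true if $P$ is merely required to contain the strong limits of its monotone sequences, the other two conditions of \ref{def:appropriate} being kept.
\end{remark}

\end{document}
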